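\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\title{Fractal stabilization of Wannier-Stark resonances\\ without random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations and random matrix theory indicate that an atom in a tilted and
shaken optical lattice survives longer when the ratio $\alpha$ of the driving
and Bloch frequencies is rational. We derive this effect from the full
Schr\"odinger equation, for any value of the scaled Planck constant and any
strength of the drive. For every analytic waveform the asymptotic decay rate
is continuous at all irrational $\alpha$. For a generic waveform, which may
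be arbitrarily close to a sinusoid, it drops discontinuously at every rational
$\alpha=r/q$. The drop is $O(1/q)$, and at time $t$ it is confined to a
detuning $O(1/t)$. We also show that the random matrix law $P(t)\sim t^{-q}$
is necessarily transient: at a rational ratio the survival probability decays
either exponentially or no faster than $t^{-1/2}$.
\end{abstract}

\section*{1}
This letter concerns the escape of a quantum particle from a tilted and
periodically shaken lattice,
\begin{equation}\label{ham}
H=p^2/2+\cos x+Fx+f(t)\,x,\qquad p=-i\hbar\,\frac{d}{dx},\qquad
f(t)=\frac{d^2}{dt^2}\,\xi\Big(\frac{\omega t}{2\pi}\Big).
\end{equation}
Here $\hbar$ is the scaled Planck constant, $F>0$, and the waveform $\xi$ is
a real-analytic function of period one. The harmonic force
$F_\omega\cos\omega t$ corresponds to
$\xi(\theta)=-(F_\omega/\omega^2)\cos2\pi\theta$. The control parameter is
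the electric matching ratio
\begin{equation}
\alpha=\omega/\omega_B,\qquad \omega_B=2\pi F/\hbar .
\end{equation}
In the tight-binding approximation a rational ratio $\alpha=r/q$ (always in
lowest terms) produces a fractional ladder of quasienergy bands \cite{ZJN},
and such ladders have been seen with cold atoms \cite{MFR}. In the full
problem the bands consist of decaying resonances.

Gl\"uck, Kolovsky and Korsch \cite{GKK} found numerically that, under
classically chaotic conditions, the survival probability develops peaks at
rational $\alpha$. They called this fractal stabilization and explained it by
a scattering problem with $q$ open channels. Random matrix theory (RMT)
\cite{SS} led them to
\begin{equation}\label{rmt}
P(t)\approx(1+\nu t/q)^{-q}\quad(\alpha=r/q),\qquad
P(t)\approx e^{-\nu t}\quad(\alpha\ \mbox{irrational}),
\end{equation}
where $\nu$ is the classical escape rate; see also the review \cite{rev}.
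Mossmann, Schumann and Korsch \cite{MSK} added a second harmonic to the
drive. They confirmed the exponent $q$ for $r=1$, $q\le4$ over 200 driving
periods and reported a peak width shrinking like $t^{-1.45}$. These results
rest on simulations and on the RMT conjecture. We know of no derivation of
the fractal structure from (\ref{ham}).

The closest rigorous work deals with analytic quasiperiodic products of
finite matrices. Their Lyapunov exponents are continuous at irrational
frequencies, as shown by Bourgain and Jitomirskaya \cite{BJ} and in general
by Avila, Jitomirskaya and Sadel \cite{AJS}. Avila \cite{Av} indicated
examples which are discontinuous at all rationals. These theorems do not
cover the infinite-dimensional evolution generated by (\ref{ham}), and they
do not decide whether a given system has any discontinuity.

\section*{2}
We fix $\hbar$, $\omega$ and $\xi$, vary $\alpha$ through $F$, and measure
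time in Bloch periods $T_B=\hbar/F$. As in ref.~\cite{GKK}, the observable is
\begin{equation}
P(t)=\int_{|p|<p_0}|\psi(p,t)|^2\,dp ,
\end{equation}
where we assume only $p_0>\hbar$. The initial state is a Gaussian wave
packet. To exclude accidental orthogonality to the longest-lived states, we
average $P$ over the position $x_0$ of the packet in an interval $I$, which
may be arbitrarily short. The decay rate is
\begin{equation}
\gamma(\alpha)=-\limsup_{t\to\infty}\,t^{-1}\ln P(t)\ \in[0,\infty].
\end{equation}
For $\alpha=r/q$ the evolution over $q$ Bloch periods conserves the
quasimomentum $\kappa\in\R/\Z$. Let $\rho(\kappa)$ be the largest modulus of
its resonance eigenvalues, defined in sec.~3, with $\rho=0$ if there are
none. The smallest resonance width and its band average are
\begin{equation}
\Gamma(\kappa)=-\frac2q\ln\rho(\kappa),\qquad
\overline\Gamma=\int_0^1\Gamma(\kappa)\,d\kappa .
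\end{equation}
The central result consists of two statements. In limits $\alpha\to r/q$ the
point $r/q$ itself is excluded.

\medskip\noindent{\bf Theorem 1.} {\it For all $\hbar,\omega>0$ and every
real-analytic waveform:
\begin{itemize}
\item[(a)] $\gamma$ is lower semicontinuous, and it is continuous at every
irrational $\alpha$.
\item[(b)] $\gamma(r/q)=\min_\kappa\Gamma(\kappa)$, whereas
$\liminf_{\alpha\to r/q}\gamma(\alpha)\ge\overline\Gamma$. More precisely,
for each $g<\overline\Gamma$ there are $C,\delta>0$ such that
\begin{equation}\label{width}
P(t)\le Ce^{-gt}\qquad\mbox{whenever}\quad C/t\le|\alpha-r/q|\le\delta .
\end{equation}
\item[(c)] For each compact $J\subset(0,\infty)$ and each $K<\infty$ there is
a constant $C$ such that
\begin{equation}\label{height}
\limsup_{\alpha\to r/q}\gamma(\alpha)\le\gamma(r/q)+C/q
\end{equation}
for all $r/q\in J$ with $q\ge C$ and $\gamma(r/q)\le K$.
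\item[(d)] At a rational ratio either $\gamma>0$ or
$\limsup_{t\to\infty}t^{1/2}P(t)>0$.
\end{itemize}}

For $h>0$ let $\cX$ be the Banach space of real waveforms whose Fourier
coefficients satisfy $\sum_m|\xi_m|e^{2\pi h|m|}<\infty$.

\medskip\noindent{\bf Theorem 2.} {\it For all $\hbar,\omega,h>0$ there is a
dense $G_\delta$ set of waveforms in $\cX$ for which
$\min\Gamma<\overline\Gamma$ at every rational ratio. For these waveforms
$\gamma$ is discontinuous exactly at the rationals, and at each of them
\[
\gamma(r/q)<\liminf_{\alpha\to r/q}\gamma(\alpha).
\]}

Thus $\gamma$ has the continuity properties of Thomae's function, turned
upside down. Along a sequence of times tending to infinity, $P(t)$ at $r/q$
exceeds its values in the whole range (\ref{width}) by an exponentially large
factor. The mechanism is simple. At resonance each quasimomentum decays at its
own rate, and the slowest one dominates. Any detuning sweeps the particle
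through the whole band, so that it decays at least at the average rate.

Theorem 1 also shows that (\ref{rmt}) cannot be the true long-time law, even
for the harmonic force. Part (d) excludes $P\sim t^{-q}$ for every $q\ge1$.
By (a), subexponential decay at all rationals of an interval would force
$\gamma=0$ at its irrationals too. In addition we shall show that, for the
harmonic force and all but countably many amplitudes $F_\omega$, the decay is
exponential on an open dense set of ratios, and hence at a dense set of
rationals.

\section*{3}
The proof first identifies $\gamma$ with the growth rate of a quasiperiodic
product of operators, then studies this rate as a function of $\alpha$, and
finally shows that $\Gamma(\kappa)$ is generically not constant.

\step{The propagator}
Put $k=p/\hbar$, $\tau=\pi\hbar\alpha/\omega$ and $v=\pi\alpha/(\hbar\omega)$.
In the oscillating (Kramers-Henneberger) frame the evolution is generated by
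\begin{equation}\label{kh}
\tau k^2+2v\cos\big(x-\xi(\theta+\alpha t)\big)+x ,
\end{equation}
where we have introduced an initial phase $\theta$, physically equal to zero.
The initial state is a Gaussian in $k$ times $e^{-ikx_0}$. The detection
window is $|k-\dot\xi/2\tau|<p_0/\hbar$. It has length greater than 2 and
moves with the driving period $T=1/\alpha$.

Since $x=i\partial_k$, the momentum lattice $\Z+\kappa$ is carried to
$\Z+\kappa-t$. Fix $a>0$ and let $\cH_\kappa$ be the space of functions on
$\Z+\kappa$ with $\|\psi\|^2=\sum_ke^{2ak}|\psi(k)|^2<\infty$. This weight is
the complex translation of Herbst and Howland \cite{HH}. We denote the
propagator by $U(t;\kappa,\theta):\cH_\kappa\to\cH_{\kappa-t}$. Writing
$\psi(k)=e^{i\tau k^3/3}\phi_n$ at $k=n+\kappa-t$ gives $i\dot\phi=W\phi$ with
\begin{equation}\label{W}
(W\phi)_n=v\big(e^{-i\chi_n}\phi_{n-1}+e^{i\chi_{n+1}}\phi_{n+1}\big),\qquad
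\chi_n=\xi(\theta+\alpha t)+\tau(n+\kappa-t-\tfrac12)^2+\tfrac{\tau}{12}.
\end{equation}
The operator $W$ is bounded in the norm $(\sum e^{2an}|\phi_n|^2)^{1/2}$. If
$\Omega$ is its propagator, then $U=e^{-at}\Omega$ up to isometries, and all
continuity statements refer to this identification. By the Dyson series,
$\Omega$ is an entire function of complex $\xi\in L^\infty$, and it is
continuous under bounded $L^1$ convergence of $\xi$. For analytic $\xi$ it is
bounded and holomorphic in $\theta$ in a strip $|{\rm Im}\,\theta|<h$.

For two such generators put $\Delta(t)=\int_0^t(W-\widetilde W)\,ds$.
Integration by parts gives
\begin{equation}\label{parts}
\widetilde\Omega^{-1}\Omega-1=-i\widetilde\Omega^{-1}\Delta\Omega
+\int_0^t\widetilde\Omega^{-1}(\Delta W-\widetilde W\Delta)\Omega\,ds .
\end{equation}
The entries of $\int_0^tW$ are Fourier integrals at frequency $2\tau n$. By
the Riemann-Lebesgue lemma they vanish as $|n|\to\infty$, locally uniformly in
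the parameters. Hence (\ref{parts}) shows that $\Omega-1$ is compact and that
$\Omega$ is norm continuous in $(t,\kappa,\theta,\alpha)$.

Let $A(\theta)=U(1;0,\theta)$ and
$A_n(\theta)=U(n;0,\theta)=A(\theta+(n-1)\alpha)\cdots A(\theta)$. Then $A_n$
is $e^{-an}$ times a unitary shift, plus a compact operator. We define
\begin{equation}
L(\alpha,y)=\lim_{n\to\infty}\frac1n\ln\max_{\theta\in\R}\|A_n(\theta+iy)\|
\ \ge-a .
\end{equation}
The limit is also the infimum, so $L$ is upper semicontinuous in $\alpha$. By
the three-lines theorem it is convex in $y$. Being bounded, it is Lipschitz
in $|y|\le h/2$, locally uniformly in $\alpha$.

For $\alpha=r/q$ let $M(\kappa)=U(q;\kappa,0)$, which is similar to
$A_q(\alpha\kappa)$. Its spectrum in $|\lambda|>e^{-aq}$ consists of isolated
eigenvalues of finite multiplicity. These are the resonances. On unweighted
$\ell^2$ the family $e^{ak}Me^{-ak}$ is entire in $a$, and imaginary changes
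of $a$ are unitary conjugations. By the standard argument \cite{AC,HH}, an
eigenvalue $\lambda$, the matrix of its Riesz projection $\Pi$, and the matrix
of the resolvent near $\lambda$ are therefore independent of $a$ as long as
$|\lambda|>e^{-aq}$. This defines $\rho(\kappa)$. The spectral radius of $M$
is $\max(\rho,e^{-aq})$, and $\rho$ is continuous in $\kappa$ and $\xi$.

Comparing the weights $a\pm\epsilon$ gives two further facts. The resolvent
remains bounded if the weight is multiplied by a power of $1+|k|$. Moreover,
since $\Pi$ has finite rank,
\begin{equation}\label{decay}
\Pi(k-l,k)=O(e^{-\epsilon|k|})\qquad\mbox{for each }l\in\Z .
\end{equation}

\step{Survival probability and growth rate}
We show that, for every $a>0$,
\begin{equation}\label{link}
\min\{\gamma(\alpha),2a\}=-2L(\alpha,0).
\end{equation}
Put $N(t)^2=\int_0^1\|U(t;\kappa,0)\|^2d\kappa$, so that $P(t)\le CN(t)^2$.
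The norms $\|U(t;\kappa,0)\|$ and $\|A_{\lfloor t\rfloor}(\alpha\kappa)\|$
agree up to bounded factors. For irrational $\alpha$, Kingman's theorem gives
a constant almost-everywhere limit of $n^{-1}\ln\|A_n(\theta)\|$. Over a
uniquely ergodic system this constant bounds the upper limit uniformly in
$\theta$ \cite{Fu}, so it equals $L(\alpha,0)$. For rational $\alpha$ the
functions $n^{-1}\ln\|A_n(\alpha\kappa)\|$ decrease along $n=2^jq$ to the
continuous function $-\frac12\min\{\Gamma(\kappa),2a\}$, whose maximum is
therefore $L(\alpha,0)$. In both cases $t^{-1}\ln N(t)\to L(\alpha,0)$. This
proves ``$\ge$'' in (\ref{link}).

For the converse define $G_\kappa:L^2(I)\to\cH_\kappa$ by
$G_\kappa c=\int_Ic(x_0)\psi_{x_0}\,dx_0$, where $\psi_{x_0}$ is the initial
packet restricted to $\Z+\kappa$. The range of $G_\kappa$ is dense. Indeed, a
functional annihilating it gives an entire Fourier series in $x_0$ which
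vanishes on $I$, and the Gaussian has no zeros.

Next let $O_\kappa\psi$ be the function $w(k,t)\,(U(t;\kappa,0)\psi)(k)$ in
$L^2([0,T];\ell^2)$, where $0\le w\le1$ is continuous and positive exactly in
the window. If $O_\kappa\psi=0$, two adjacent components $\phi_n$ vanish on a
time interval. By (\ref{W}) all components then vanish. So $O_\kappa$ is
injective and its adjoint has dense range.

Every compact operator can thus be approximated by $GZO$ with $Z$ of finite
rank. For any $b>e^{-aT}$ we obtain
\[
U(T;\kappa,0)=R_\kappa+G_{\kappa-T}Z_\kappa O_\kappa,\qquad
\|R_\kappa\|\le b .
\]
By continuity and compactness in $\kappa$, we may take $Z_\kappa$ piecewise
constant. Now expand a product of $j$ such factors according to the first and
the last occurrence of $GZO$. Between them stands a factor $O\,U(mT)\,G$. Its
squared Hilbert-Schmidt norm, integrated over $\kappa$, is at most
$|I|\int_{mT}^{(m+1)T}P\,dt$. Minkowski's inequality gives
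\begin{equation}\label{conv}
N(jT)\le C(j+1)b^j
+C\sum_{m<j}(j-m)\,b^{j-m}\Big(\int_{mT}^{(m+1)T}P\,dt\Big)^{1/2}.
\end{equation}
Letting $b\downarrow e^{-aT}$ yields $L(\alpha,0)\le\max(-a,-\gamma/2)$, which
completes (\ref{link}). Since $a$ is arbitrary, $\gamma$ is lower
semicontinuous and $\gamma(r/q)=\min\Gamma$. In particular $\rho\le1$.

\step{Parts (b) and (d)}
Given $g<\overline\Gamma$, choose $a$ with
$\int\min(\Gamma,2a)\,d\kappa>g$. The operators $A_q(\theta+r/q)$ and
$A_q(\theta)$ are similar, so their spectrum has period $1/q$ in $\theta$.
Averages over $\theta$ and over $\kappa$ therefore agree. Hence for some
multiple $n$ of $q$ and some $\epsilon>0$,
\[
\int_0^1n^{-1}\ln\|A_n(\theta)\|\,d\theta<-g/2-2\epsilon
\qquad\mbox{at }\alpha=r/q .
\]
For $\alpha=r/q+\eta$, successive blocks of length $n$ start at the phases
$\theta+jn\eta$. If $\eta\ne0$ is small, each full revolution of these phases
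gives a Riemann sum with mean below $-g/2-\epsilon$. The remaining time is
$O(1/|\eta|)$. Thus
$\ln\|A_{\lfloor t\rfloor}(\theta)\|\le-(g/2+\epsilon)t+C/|\eta|$, which
implies (\ref{width}).

If $\gamma(r/q)=0$, then $A_q(\alpha\kappa_*)$ has an eigenvalue of modulus
one for some $\kappa_*$. The product of the eigenvalues which branch off from
it is analytic in $\kappa$, and its modulus attains the maximal value 1 at
$\kappa_*$. Hence $\rho(\kappa)\ge1-C(\kappa-\kappa_*)^2$ and
$N(jq)^2\ge\int\rho^{2j}d\kappa\ge cj^{-1/2}$. If $P(t)=o(t^{-1/2})$, then
(\ref{conv}) with $b<1$ would give $N(t)^2=o(t^{-1/2})$. This proves (d).

\step{Parts (a) and (c)}
We need lower bounds on $L$ which survive a change of $\alpha$. Following
ref.~\cite{AJS}, we look for invariant cones on a line
${\rm Im}\,\theta=y$ near the real axis. We find that line by a gradient
estimate instead of their Brownian motion argument.

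Let $\sigma_i(A)$ be the distance of $A$ from the operators of rank less than
$i$, so that $\|\wedge^dA\|=\sigma_1\cdots\sigma_d$. The functions
\[
u_{d,n}(z)=n^{-1}\ln\|\wedge^dA_n(z)\|,\qquad z=\theta+iy,
\]
are subharmonic. They are bounded uniformly in $n$, because
$\sigma_i(A_n)\ge e^{-an}$. Write $u_d$ for their limit as $n\to\infty$ and
$l_d=u_d-u_{d-1}$, with $u_0=0$. Then $l_1\ge l_2\ge\dots\ge-a$. Since
$\sigma_d(A)\to e^{-a}$ and $l_d\le d^{-1}\sup u_{d,1}$, we have $l_d\to-a$
uniformly for $|y|\le h/2$ and $\alpha$ in compact sets.

We use the following form of the cone criterion of ref.~\cite{AJS}. If
$\|D_j\|=1$, $\|D_{j+1}D_j\|\ge\mu$ and $\sigma_2(D_j)\le\mu^2/16$, then
$\|D_m\cdots D_1\|\ge(\mu/2)^m$. To see this, write
$D_j=|e_j\rangle\langle f_j|$ up to an error of norm at most $\mu^2/16$, with
unit vectors $e_j,f_j$. Then $|\langle f_{j+1},e_j\rangle|\ge7\mu/8$. If
$|\langle f_j,\psi\rangle|\ge\mu\|\psi\|/4$, we get
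$D_j\psi=\langle f_j,\psi\rangle(e_j+e')$ with $\|e'\|\le\mu/4$. So $D_j\psi$
satisfies the same condition with $f_{j+1}$, and
$|\langle f_{j+1},D_j\psi\rangle|\ge\frac\mu2|\langle f_j,\psi\rangle|$.

Apply this to $D=\wedge^dA_n/\|\wedge^dA_n\|$. Suppose that at
$\alpha=\alpha_0$, for fixed $y$ and all $\theta$,
\begin{equation}\label{cone}
\|D(z+n\alpha_0)D(z)\|>\mu,\qquad
\sigma_2(D(z))=\frac{\sigma_{d+1}(A_n(z))}{\sigma_d(A_n(z))}<\frac{\mu^2}{16}.
\end{equation}
These inequalities persist for nearby $\alpha$. As
$\|\wedge^dA_m\|\le\|A_m\|^d$, they imply
\begin{equation}\label{robust}
\liminf_{\alpha\to\alpha_0}L(\alpha,y)\ge
\frac1d\Big(\min_\theta u_{d,n}(\theta+iy)+\frac1n\ln\frac\mu2\Big).
\end{equation}

Let $\alpha_0$ be irrational. Then $u_{d,n}\to u_d$ almost everywhere, $u_d$
depends only on $y$, and $l_1=L(\alpha_0,y)$. When subharmonic functions
converge as distributions, their gradients converge in $L^1_{\rm loc}$
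\cite[Thm.~3.2.13]{Ho}. Hence
$\int_{|y|<h/2}\int_0^1|\partial_\theta u_{d,n}|\,d\theta\,dy\to0$. Along a
subsequence, for almost every $y$ and all $d$, both $u_{d,n}$ and $u_{d,2n}$
therefore converge uniformly in $\theta$.

Fix such a $y$. If $l_1>-a$, choose $d$ with $l_1=\dots=l_d>l_{d+1}$. For any
small $\epsilon>0$, (\ref{cone}) then holds with $\mu=e^{-\epsilon n}$ and
large $n$ in the subsequence. So
$\liminf_{\alpha\to\alpha_0}L(\alpha,y)\ge L(\alpha_0,y)$, which is trivially
true also if $l_1=-a$. Let $y\to0$ and use the Lipschitz bound. Together with
upper semicontinuity and (\ref{link}), this proves (a).

Now let $\alpha_0=r/q$. Then $l_i(z)=q^{-1}\ln|\lambda_i(z)|$, where
$\lambda_i$ are the eigenvalues of $A_q(z)$ in $|\lambda|>e^{-aq}$ in order of
decreasing modulus, and $l_i=-a$ once these are exhausted. Each $u=u_d$ is
continuous, subharmonic, $1/q$-periodic, and bounded independently of $q$.

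On the cylinder of circumference $1/q$ the Laplacian has the Green function
$\mathcal G=(2\pi)^{-1}\ln|\sin\pi qz|$, and
$\|\partial_\theta\mathcal G\|_{L^1}=C/q$ by scaling. Take a cutoff
$\zeta(y)\ge0$ supported in $|y|<h$ and equal to one for $|y|\le h/2$. Then
\[
\partial_\theta(\zeta u)=\partial_\theta\mathcal G*
\big(\zeta\nabla^2u+2\partial_y(\zeta'u)-\zeta''u\big).
\]
The positive measure $\zeta\nabla^2u$ has mass $\iint\zeta''u\le C/q$. The
other two terms contribute an amount exponentially small in $q$ on $|y|<h/4$.
Therefore
$\int_{|y|<h/4}\int_0^{1/q}|\partial_\theta u_d|\,d\theta\,dy\le C_d/q^2$.

Take $a=K/2+1$, and $d_0$ such that $l_{d_0}\le-a+\frac12$ for all ratios in
$J$. For large $q$ the last estimate gives a $y\in(0,1/q)$ at which each of
$l_1,\dots,l_{d_0}$ varies by at most $C/q$ as a function of $\theta$. On this
line $\max l_1\ge L(\alpha_0,0)-C/q\ge-a+1-C/q$. So there is a first $d<d_0$
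with $\min l_d>\max l_{d+1}$, and for it $\min l_d\ge\max l_1-C'/q$.

Thus $\wedge^dA_q(z)$ has a simple dominant eigenvalue for all $\theta$. As
$n\to\infty$ through multiples of $q$, $D$ approaches the normalized rank-one
eigenprojection up to a phase, uniformly in $\theta$. Since $n\alpha_0$ is an
integer, (\ref{cone}) holds with $\mu$ independent of $n$. Then (\ref{robust})
and the Lipschitz bound give
$\liminf_{\alpha\to\alpha_0}L(\alpha,0)\ge L(\alpha_0,0)-C''/q>-a$. By
(\ref{link}) this is (c), and Theorem 1 is proved.

\step{Two degenerate cases}
We turn to Theorem 2 and fix $\alpha=r/q$. We first show that, for any fixed
$\kappa$, the closed sets $\{\rho(\kappa)=1\}$ and $\{\rho(\kappa)=0\}$ have
empty interior in $\cX$.

Consider $\xi^{(j)}(\theta)=\beta\cos(j\cos2\pi\theta)$ with complex $\beta$.
Then
\[
e^{\pm i\xi^{(j)}}=\sum_m(\pm i)^mJ_m(\beta)\,e^{imj\cos2\pi\theta}.
\]
The terms $m\neq0$ drop out of $\int_0^tW$ as $j\to\infty$, uniformly in the
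index $n$. This follows from van der Corput's lemma, since the second time
derivative of the total phase is independent of $n$ and is large outside a
few short intervals. By (\ref{parts}), $M$ converges in norm to the operator
of the undriven lattice with $v$ replaced by $vJ_0(\beta)$.

Taking for $\beta$ a real zero of $J_0$ gives a real waveform with $\rho<1$.
Locally in $\cX$, the condition $\rho=1$ is the vanishing of the analytic
function $\prod_{i,i'}(1-\lambda_i\bar\lambda_{i'})$, where the product runs
over the eigenvalues outside a suitable circle. On any straight line in $\cX$
the condition therefore holds either everywhere or on a discrete set. So
$\{\rho=1\}$ has empty interior.

The same reasoning applies to the line of harmonic waveforms, on which
$\int_0^tW\to0$ as $F_\omega\to\infty$. For all but countably many $F_\omega$
we thus have $\overline\Gamma>0$ at every rational. By (b), $\gamma>0$ in a
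punctured neighbourhood of every rational, as announced in sec.~2.

For the second set we need a resonance of the undriven lattice at fixed $\tau$
and large $v$. We argue from quasimodes to resonances, in the spirit of
ref.~\cite{TZ}. Take $a=1/v$. The anti-Hermitian part of $W$ has norm at most
$2v\sinh a$, so $\Omega^{\pm1}$ is bounded over one period, uniformly in $v$.
The entries of $\int_0^tW$ are $O(v/(1+|n|))$. By (\ref{parts}), the
Hilbert-Schmidt norm of $A-A^0$ is at most $Cv^2$, where $A^0$ is the free
operator. So $B(\lambda)=(\lambda-A^0)^{-1}(A-A^0)$ obeys $\|B\|_2\le Cv^3$
for $|\lambda|\ge e^{-a/2}$. Carleman's inequalities \cite{DS} state that
\[
|{\det}_2(1-B)|\le e^{\|B\|_2^2/2},\qquad
\|{\det}_2(1-B)\,(1-B)^{-1}\|\le e^{(1+\|B\|_2^2)/2}.
\]

Suppose there is no resonance. Then the determinant has no zeros, and it
equals 1 at $\lambda=\infty$. Harnack's inequality bounds its modulus below by
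$e^{-Cv^7}$ on $|\lambda|=e^{-a/4}$. Cauchy's formula now gives
$\|A^n\|\le\exp(Cv^7-n/4v)$. Consequently the evolution in $L^2(\R)$ over the
time $v^9$, compressed to $|k|\le v$, tends to zero in norm as $v\to\infty$.

On the other hand, the harmonic expansion at the minimum $x=\pi$, with
semiclassical parameter $v^{-1/2}$, yields quasimodes to all orders
\cite[Ch.~3]{DiS}. In particular there is a normalized state, supported in one
well, which solves the eigenvalue equation of (\ref{kh}) with energy $O(v)$
and error $O(v^{-10})$. It has $\langle k^2\rangle=O(v)$, and at time $v^9$ it
is unchanged up to a phase and an error $O(1/v)$. This is a contradiction.

Since $J_0(\beta)\to+\infty$ along the imaginary axis, some complex waveform
$\xi^{(j)}$ has $\rho>0$. The logarithm of the spectral radius of a
holomorphic family is subharmonic \cite{Ve}. Letting $a\to\infty$, we see that
on each complex line $\ln\rho$ is subharmonic or identically $-\infty$.
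Suppose that $\rho=0$ near $\xi\in\cX$, and consider
$\xi+z_1({\rm Re}\,\xi^{(j)}-\xi)+z_2\,{\rm Im}\,\xi^{(j)}$. A real interval
is not a polar set. Applying this in each variable gives $\rho=0$ for all
complex $z_1,z_2$, which is false at $(1,i)$. So $\{\rho=0\}$ has empty
interior.

\step{The width is generically not constant}
Take $\kappa=0$ and $\kappa'=1/(2r)$. The set of waveforms with
$\rho(\kappa)\ne\rho(\kappa')$ is open, and on it
$\min\Gamma<\overline\Gamma$. By Baire's theorem, Theorem 2 follows if this
set is dense for each $r/q$. Suppose instead that
$\rho(\kappa)=\rho(\kappa')$ on a nonempty open set. By the preceding step we
may assume $0<\rho<1$ there.

Shrink the set so that the numbers of distinct eigenvalues of $M(\kappa)$ and
$M(\kappa')$ outside a fixed circle of radius less than $\rho$ are maximal.
These eigenvalues are then analytic and have constant multiplicities. After
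shrinking again, one fixed pair satisfies $|\lambda|=|\lambda'|$ near some
$\xi^*\in\cX$. Let $\Pi,\Pi'$ be the Riesz projections, of ranks $m,m'$,
defined by small circles around $\lambda,\lambda'$ inside the unit disc. The
function
\begin{equation}
\Phi=\frac1m\ln\big|\det M(\kappa)|_{{\rm Ran}\,\Pi}\big|
-\frac1{m'}\ln\big|\det M(\kappa')|_{{\rm Ran}\,\Pi'}\big|
\end{equation}
is real-analytic on a ball around $\xi^*$ in real $L^\infty$. By analyticity
it vanishes at all points of the ball which differ from $\xi^*$ by a
trigonometric polynomial. By Fej\'er approximation it vanishes on the whole
ball.

We may now use piecewise constant waveforms to generate Lie brackets, as in
control theory \cite{SJ}. Let $H_c=\tau k^2+2v\cos(x-c)+x$. Choose a reference
waveform in the ball which equals a constant $c_0$ at the start of each
period; from now on $M$ and $\Pi$ refer to it. Replace its beginning by values
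$c_1,\dots,c_n$ close to $c_0$, held for short times $s_1,\dots,s_n\ge0$. This
multiplies the propagator of each driving period from the right by
\begin{equation}
Y(s)=e^{i(s_1+\dots+s_n)H_{c_0}}\,e^{-is_nH_{c_n}}\cdots e^{-is_1H_{c_1}} .
\end{equation}
The operator $Y(s)$ maps each momentum lattice to itself and makes sense for
either sign of the $s_i$. So does $\Phi(s)$ for small $s$.

We check that $\Phi(s)$ has a Taylor expansion. In the representation
(\ref{W}), $Y(s)$ is a product of propagators $\Omega$, and the $j$-th time
derivative of $W$ grows at most like $|k|^j$. Hence $Y(s)$ is norm continuous
on $\cH_\kappa$ with any additional polynomial weight, and each derivative
costs finitely many powers of $k$. The resolvents on the two circles are
bounded with these weights, so they inherit the same property. Therefore, for
each $j$, $\Phi(s)$ is of class $C^j$ near $s=0$. It vanishes when all
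$s_i\ge0$, so its entire Taylor series at $s=0$ is zero.

Let $X$ be an iterated commutator of $d\ge2$ of the operators $-iH_c$. It is
an anti-Hermitian element of the algebra $\cA$ of polynomials in $k$ and
$E^{\pm1}$, where $E=e^{ix}$. The corresponding group commutator is a $Y(s)$
with $s_i=\pm\varepsilon$ and $\sum s_i=0$. On rapidly decreasing vectors it
equals $1+\varepsilon^dX+O(\varepsilon^{d+1})$. It enters $M$ once in each of
the $r$ driving periods. First-order perturbation theory gives the coefficient
of $\varepsilon^d$ in $\Phi$, and thus
\begin{equation}\label{first}
{\rm Re}\sum_{j=0}^{r-1}\Big(\frac1m\Tr\Pi_jX-\frac1{m'}\Tr\Pi'_jX\Big)=0 .
\end{equation}
Here $\Pi_j=U(jT;\kappa,0)\,\Pi\,U(jT;\kappa,0)^{-1}$ acts on the lattice
$\Z+\kappa-jq/r$, and similarly for $\Pi'_j$. All these projections satisfy
(\ref{decay}). With $\dagger$ denoting the conjugate transpose of a matrix, we
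have $2\,{\rm Re}\Tr\Pi_jX=\Tr(\Pi_j-\Pi_j^\dagger)X$. In this form
(\ref{first}) is complex linear in $X$.

The commutators $X$ span all of $\cA$. Indeed, differences of the $H_c$ span
$E$ and $E^{-1}$, so the complex Lie algebra generated by the $H_c$ also
contains $\tau k^2+x$. Commuting $Q(k)E^{-1}$ with this operator raises the
degree of the polynomial $Q$ by one. So the Lie algebra contains all
$Q(k)E^{-1}$. Finally,
\[
[E^{\pm1},Q(k)E^l]=\big(Q(k\mp1)-Q(k)\big)E^{l\pm1}
\]
produces every element of $\cA$, and exhibits it as a sum of commutators.

Take $X=k^iE^l$ with $l$ fixed and $i=0,1,2,\dots$ Consider the measure on the
real line with the point masses $(\Pi_j-\Pi_j^\dagger)(k-l,k)/m$ and
$-(\Pi'_j-\Pi_j'^\dagger)(k-l,k)/m'$ at the lattice points $k$. By
(\ref{first}) all its moments vanish. By (\ref{decay}) it has exponential
tails, so it is zero. But the $2r$ lattices are pairwise disjoint, because $r$
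and $q$ are coprime and $\kappa'-\kappa=1/(2r)$. Each mass therefore vanishes
separately, and $\Pi=\Pi^\dagger$.

The columns of $\Pi$ are square summable with the weight $e^{2ak}$, and its
rows with the weight $e^{-2ak}$. Hence the range of $\Pi$ lies in unweighted
$\ell^2$, where $M(\kappa)$ is unitary. An eigenvalue enclosed by our circle
must then have modulus one. This contradicts the choice of the circle and
proves Theorem 2.

\section*{4}
We have obtained the fractal stabilization of ref.~\cite{GKK} as an exact
property of the Schr\"odinger equation. For a generic waveform every rational
matching ratio is strictly more stable than its neighbourhood, and the decay
rate is continuous everywhere else. The size of the jump is bounded below by
$\overline\Gamma-\min\Gamma$ and above by (\ref{height}). Neither chaos nor a
semiclassical limit is needed.

Two limitations remain. First, Theorem 2 covers waveforms arbitrarily close to
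the harmonic one at the parameters of ref.~\cite{GKK}, but we have not proved
it for the exactly harmonic waveform. There Theorem 1 holds in full and gives
a jump whenever $\Gamma(\kappa)$ is not constant, as is found numerically in
the examples of ref.~\cite{rev}. Second, our constants are not uniform in
$\hbar$. We do not estimate the time at which (\ref{rmt}) ceases to hold, and
we do not relate $\gamma$ at irrational ratios to the classical rate $\nu$.

The asymptotic effect proved here should therefore be kept apart from the
algebraic decay seen in refs.~\cite{GKK,MSK}, with which it does not conflict.
The law $t^{-q}$ comes from an ensemble in which arbitrarily narrow resonances
occur with a prescribed density. A given lattice offers only a one-parameter
family of Floquet operators, labelled by the quasimomentum, and its ultimate
decay is set by the minimum of $\Gamma(\kappa)$. Likewise (\ref{width}) is
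only an upper bound on the peak width, and it leaves room for the sub-Fourier
narrowing reported in ref.~\cite{MSK}.

\end{document}
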